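\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\caB}{\mathcal B}
\newcommand{\caC}{\mathcal C}
\newcommand{\caH}{\mathcal H}
\newcommand{\caM}{\mathcal M}
\newcommand{\caP}{\mathcal P}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbE}{\mathbb E}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Var}{Var}

\title{Type of local von Neumann algebras on arbitrary areas in quantum double models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
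For the quantum double model of any nontrivial finite group on $\bbZ^d$, $d\ge2$, we show that the squares inside an arbitrary set of vertices generate a type $II_\infty$ factor in the ground state representation, unless the area is finite or cofinite. On general sets of edges, type $III$ factors occur if and only if the group is non-abelian. We identify the local pattern responsible for them. We determine the type for every connected set of edges, for every doubly periodic set in the plane and, when the group is abelian, for every set.
\end{abstract}

\section{Introduction}\label{intro}

Kitaev's quantum double models \cite{Ki} are the standard solvable examples of topological order. Their anyons are studied through the von Neumann algebras that infinite areas generate in the ground state representation \cite{Na,FN}. Ogata \cite{Og} proved that a convex cone gives a type $II_\infty$ factor when the group is abelian. In this paper both the finite group and the area are arbitrary. For areas formed as in \cite{Og}, from the squares inside a set of vertices, the answer remains $II_\infty$ in all nontrivial cases. For general sets of edges it does not: every non-abelian quantum double model has local algebras of type $III$.

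We first fix the model. Let $G\ne\{1\}$ be a finite group and $d\ge2$. Let $E$ be the set of edges of $\bbZ^d$, oriented in the positive directions. For $S\subset E$ put $S^c:=E\setminus S$ and $\caB_S:=\bigotimes_S B(l^2(G))$. Let $\tr$ be the tracial state of $\caB:=\caB_E$. For finite $F\subset E$, the algebra $\caB_F$ acts on $l^2(G^F)$, with basis $\ket k$, $k\in G^F$.

A configuration $k$ is \emph{admissible} on a square $p$ if its holonomy around $p$ is $1$. Here the holonomy is the ordered product of the labels, inverted on edges traversed backwards. Let $B_p$ be the projection onto these configurations. For $v\in\bbZ^d$ and $g\in G$, let $A^{(g)}_{v,S}$ be the unitary which replaces $k_e$ by $gk_e$ on the edges of $S$ starting at $v$, and by $k_eg^{-1}$ on the edges of $S$ ending at $v$. Put $A_v:=|G|^{-1}\sum_gA^{(g)}_{v,E}$.

\begin{prop}[\cite{FN} for $d=2$]\label{unique}
Exactly one state $\omega_0$ on $\caB$ takes the value $1$ on all $A_v$ and all $B_p$. It is pure.
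\end{prop}

A proof for all $d$ is included in section \ref{state}. Let $(\caH_0,\pi_0,\Omega_0)$ be the GNS triple of $\omega_0$, and set
\[
\caM_S:=\pi_0(\caB_S)''.
\]
This is a factor, because $\caM_S$ and $\caM_{S^c}$ commute and generate $B(\caH_0)$. For $\Lambda\subset\bbZ^d$, let $\tilde\Lambda$ be the set of edges of the squares whose four corners lie in $\Lambda$. Our first theorem settles the question of \cite{Og} for all such areas.

\begin{thm}\label{main}
Let $\Lambda$ be any subset of $\bbZ^d$. If $\tilde\Lambda$ and its complement in $E$ are infinite, then $\caM_{\tilde\Lambda}$ is a type $II_\infty$ factor. Otherwise it is of type $I$.
\end{thm}

For general sets of edges we need some terminology.

\begin{defn}\label{crossing}
The \emph{clusters} of $S\subset E$ are the vertex sets of the connected components of the graph $(\bbZ^d,S)$, single vertices included. The \emph{islands} of $S$ are the finite clusters of $S^c$. We put
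\[
c(S):=(\text{number of independent cycles in }S)+(\text{number of islands of }S).
\]
A square is a \emph{crossing} of $S$ if its corners can be labelled $v_1,v_2,v_3,v_4$ in cyclic order so that
\begin{itemize}
\item the edges $v_1v_2$ and $v_3v_4$ belong to $S$ and lie in different clusters of $S$;
\item the edges $v_2v_3$ and $v_4v_1$ belong to $S^c$ and lie in different clusters of $S^c$, at least one of which is an island.
\end{itemize}
Corners of crossings are always labelled in this way. A crossing \emph{meets} a set of vertices if it has a corner in it. The \emph{degree} of a cluster or island is the number of crossings that meet it. For a crossing $p$, let $D(p)\le\infty$ be the least $D$ such that $p$ meets a cluster of $S$ and an island of $S$, both of degree at most $D$.
\end{defn}

\begin{thm}\label{general}
Let $S$ be any subset of $E$.
\begin{description}
\item[(i)] $\caM_S$ is of type $I$ if and only if $S$ or $S^c$ is finite.
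\item[(ii)] Let $S$ and $S^c$ be infinite. Suppose that $G$ is abelian, or that only finitely many clusters of $S$ have nonzero degree. Then $\caM_S$ is of type $II_1$ if $c(S)<\infty$, and of type $II_\infty$ if $c(S)=\infty$.
\item[(iii)] If $G$ is non-abelian and $\sum_p|G|^{-5D(p)}=\infty$, where $p$ runs over the crossings of $S$, then $\caM_S$ is of type $III$.
\end{description}
\end{thm}

A connected set of edges has no crossing, so (i) and (ii) give its type for every $G$. The theorem is also exhaustive when the degrees are bounded.

\begin{cor}\label{bounded}
Suppose that, for some finite $D$, all but finitely many clusters and islands of $S$ have degree at most $D$. Then $\caM_S$ is of type $III$ if and only if $G$ is non-abelian and infinitely many clusters of $S$ have nonzero degree.
\end{cor}

For periodic sets in the plane no assumption on the degrees is needed. We write $\mathsf S(\caM)$ for Connes' invariant.

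\begin{thm}\label{periodic}
Let $d=2$, and let $\emptyset\ne S\ne E$ be invariant under a subgroup of $\bbZ^2$ of finite index.
\begin{description}
\item[(i)] If $G$ is non-abelian and some finite cluster of $S$ meets a crossing, then $\caM_S$ is of type $III_\lambda$ with $0<\lambda\le1$. Moreover, $(\dim\pi)^{-2}\in\mathsf S(\caM_S)$ for every irreducible representation $\pi$ of $G$.
\item[(ii)] In all other cases, $\caM_S$ is of type $II_1$ if $c(S)=0$, and of type $II_\infty$ otherwise.
\end{description}
\end{thm}

For example, the edges of the squares with lower left corner in $2\bbZ^2$ fall under (i) for every non-abelian $G$. For the symmetric group $\mathfrak S_4$, which has irreducible representations of dimensions $2$ and $3$, they generate a type $III_1$ factor.

When the degrees are unbounded, the type can depend on finer properties of $G$. Let $\mathbf e_1,\mathbf e_2$ be the first two coordinate vectors. Put $\Sigma_n:=\{\mathbf e_1,2\mathbf e_1,\ldots,n\mathbf e_1\}$, and let $F_n$ be the set of edges with exactly one endpoint in $\Sigma_n$.

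\begin{thm}\label{comb}
Let $G$ be non-abelian, and let $\kappa$ be the smallest size of a non-central conjugacy class. For integers $n_j\ge2$, put $S=\bigcup_{j\ge1}(F_{n_j}+4j\mathbf e_2)$. Then $\caM_S$ is of type $III$ if $\sum_j\kappa^{-n_j}=\infty$, and of type $II$ otherwise.
\end{thm}

Theorems \ref{general} and \ref{comb} show that, in every dimension, \emph{$G$ is abelian if and only if no $\caM_S$ is of type $III$}. The crossings of $F_n$ have $D(p)=2(d-1)(n-1)$, so the constant $5$ in Theorem \ref{general} (iii) cannot be made arbitrarily small. The choice $n_j=2+\lceil\log_2j\rceil$ gives type $III$ for $\mathfrak S_3$ and type $II$ for the alternating group $\mathfrak A_4$. Hence no condition on $S$ alone characterizes type $III$ for all non-abelian groups. For non-abelian $G$, we do not have a general criterion when infinitely many clusters have nonzero degree and the series in (iii) converges.

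Let us compare with earlier work. The argument of \cite{Og} excludes type $III$ on convex cones for every finite $G$. Jones, Naaijkens, Penneys and Wallick \cite{JNPW} noted that, combined with \cite{FN}, it gives type $II_\infty$ in the non-abelian case too. Another proof, through boundary algebras, is in \cite{CHK}. The type $III$ cone algebras found in \cite{JNPW} belong to different spin systems, the Levin--Wen models. For qubit stabilizer states, type $III$ is excluded on all areas in \cite{SL}; see also \cite{Mo}. So the absence of type $III$ for abelian $G$ is essentially known. Our main new results concern non-abelian groups and areas other than cones.

The passage from flat density matrices to a finite projection in section \ref{trace} is Ogata's. Finite-volume reduced states of these models were computed, for abelian groups or for regular bipartitions, in \cite{HIZ,FHHW,YG}. Squares whose edges alternate between $S$ and $S^c$ appear, in the dual picture, among the cusps of Holfester and Sorce \cite{HS}. There they obstruct Haag duality for constrained algebras on finite lattices. Detecting type $III$ by sequences of modular eigenoperators is a classical idea \cite{AW,St,Co}.

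\section{The ground state $\omega_0$ on a finite set of edges}\label{state}

In this section we express the restriction of $\omega_0$ to an arbitrary finite set of edges in terms of two finite groups.

For a $G$-valued function $x$ on vertices, put $(\delta x)_e:=x_v^{-1}x_{v'}$ when $e$ goes from $v$ to $v'$. On a box, or on the whole lattice, the admissible configurations are exactly those of the form $\delta x$, by simple connectivity. Moreover,
\begin{equation}\label{delta}
(\delta x)_e=(\delta x')_e\iff x'x^{-1}\text{ has the same value at both ends of }e.
\end{equation}
For a set $X$ of vertices, let $G_X$ be the group of functions that are constant on $X$ and equal to $1$ elsewhere.

Let $F\subset E$ be finite. Then $F^c$ has one infinite cluster, and $F$ has finitely many islands. Let $W$ be the set of vertices which are endpoints of edges of $F$ or lie in an island of $F$. Elements of $G^W$ are extended by $1$ outside $W$. Define subgroups of $G^W$ by
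\[
H:=\prod_{\alpha\subset W\text{ cluster of }F}G_\alpha,\qquad
K:=\prod_{\beta\text{ island of }F}G_\beta .
\]
An element of $H\cap K$ is constant along every edge, so $H\cap K=\{1\}$.

On $l^2(G^W)$, let $L_u\ket x:=\ket{ux}$ and $R_u\ket x:=\ket{xu^{-1}}$. For a subgroup $N$, let $P_N$ be the projection $|N|^{-1}\sum_{u\in N}L_u$. Put
\[
T:=P_HP_KP_H,\qquad J:l^2(G^W)\to l^2(G^F),\quad J\ket x:=|H|^{-1/2}\ket{\delta x}.
\]
By (\ref{delta}), $J^*J=P_H$. The symbols $W,H,K,T,J$ always refer to the finite set $F$ under consideration.

\begin{lem}\label{density}
Any state with value $1$ on all $A_v$ and $B_p$ has, on $\caB_F$, the density matrix
\begin{equation}\label{rho}
\rho_F:=|G|^{-|W|}\sum_{x\in G^W}\sum_{u\in K}\ket{\delta(ux)}\bra{\delta x}
=\gamma_FJP_KJ^*=\gamma_FJTJ^*,
\end{equation}
where $\gamma_F:=|H||K||G|^{-|W|}=|G|^{c(F)-|F|}$.
\end{lem}

\begin{proof}
The expressions for $\rho_F$ agree by the definition of $J$. Those for $\gamma_F$ agree by Euler's formula for the graph $(W,F)$.

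Take a box $Q$ whose interior contains $W$. Let $\Pi_Q$ be the product of the commuting projections $B_p$, $p\subset Q$, and $A_v$, $v$ interior to $Q$. Its range has the orthogonal basis
\[
\Psi_y:=\sum_{x\in G^Q,\ x|_{\partial Q}=y}\ket{\delta x},
\]
where $y\in G^{\partial Q}$ is normalized to be $1$ at a fixed corner.

Let $x,x'$ occur in $\Psi_y,\Psi_{y'}$. The boundary $\partial Q$ is connected by edges outside $F$. Hence, by (\ref{delta}), $\delta x$ and $\delta x'$ agree outside $F$ if and only if $x'=ux$ with $u\in K$, and in that case $y=y'$. It follows that
\[
\langle\Psi_{y'},X\Psi_y\rangle=\delta_{y,y'}\|\Psi_y\|^2\Tr(\rho_FX),\qquad X\in\caB_F .
\]
Thus $\Pi_QX\Pi_Q=\Tr(\rho_FX)\Pi_Q$. The given state has value $1$ on $\Pi_Q$, which proves the lemma.
\end{proof}

This gives uniqueness in Proposition \ref{unique}. For existence, take a weak-$*$ limit point of states supported on $\Pi_Q$ as $Q$ grows. The states in question form a face, so $\omega_0$ is pure. By uniqueness it is translation invariant.

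From now on we omit $\pi_0$ and extend $\omega_0$ to $B(\caH_0)$ as the vector state of $\Omega_0$. Let $X_n$ be a bounded sequence of local operators whose supports eventually avoid every finite set. Its weak limit points commute with $\caB$, so they are scalars. Therefore
\begin{equation}\label{weak}
X_n-\omega_0(X_n)1\to0\quad\text{weakly}.
\end{equation}

\begin{lem}\label{typeone}
$\caM_S$ is of type $I$ if and only if $S$ or $S^c$ is finite.
\end{lem}

\begin{proof}
For finite $F$ disjoint from $S$ we have
\begin{equation}\label{stable}
\caM_{S\cup F}\cong\caM_S\otimes\caB_F .
\end{equation}
Since $\caM_\emptyset$ and $\caM_E$ are of type $I$, the condition is sufficient.

Let $S$ and $S^c$ be infinite. The exterior of a box is connected, so there are infinitely many vertices $v_n$ touched by both $S$ and $S^c$. Fix $g\ne1$, and put $X_n:=A^{(g)}_{v_n,S}$ and $Y_n:=A^{(g)}_{v_n,S^c}$. Then $\omega_0(X_nY_n)=1$. Some square $p$ has exactly one of its two edges at $v_n$ in $S$. For this square $B_pX_nB_p=0$. So $\omega_0(X_n)=0$, and $X_n\to0$ weakly by (\ref{weak}).

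If $\caM_S$ were of type $I$, we could write $\caH_0=\caH_1\otimes\caH_2$, with $X_n$ acting on $\caH_1$ and $Y_n$ on $\caH_2$. Testing on product vectors would give $X_nY_n\to0$ weakly, a contradiction.
\end{proof}

\section{Admissible configurations and crossings}\label{admissible}

In this section we describe the set $HK$. For finite $F$, a \emph{cell} of $F$ is a nonempty intersection of a cluster of $F$ with a cluster of $F^c$. Elements of $H$ and $K$ are constant on cells. In particular, they normalize $G_X$ whenever $X\subset W$ lies in one cell.

\begin{lem}\label{HK}
An element $u\in G^W$ belongs to $HK$ if and only if it is constant on every cell and
\begin{equation}\label{corner}
u_{v_1}^{-1}u_{v_2}u_{v_3}^{-1}u_{v_4}=1
\end{equation}
at every crossing of $F$.
\end{lem}

\begin{proof}
Let $u=hk$ with $h\in H$ and $k\in K$. It is constant on cells. At a crossing, $h_{v_1}=h_{v_2}$, $h_{v_3}=h_{v_4}$, $k_{v_2}=k_{v_3}$ and $k_{v_4}=k_{v_1}$. This gives (\ref{corner}).

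Conversely, let $u$ satisfy the two conditions. Consider the configuration equal to $\delta u$ on $F$ and to $1$ on $F^c$. We check that it is admissible on every square. This is clear if all or none of the four edges lie in $F$. If the edges in $F$ form a path from $v$ to $v'\ne v$, the remaining edges join $v$ to $v'$ in $F^c$. Then $v$ and $v'$ lie in one cell, and the holonomy is $u_v^{-1}u_{v'}=1$.

In the remaining case, exactly two opposite edges $v_1v_2$ and $v_3v_4$ lie in $F$, and the holonomy is the left side of (\ref{corner}). If the four corners lie in one cluster of $F$, then $u_{v_2}=u_{v_3}$ and $u_{v_4}=u_{v_1}$. If they lie in one cluster of $F^c$, then $u_{v_1}=u_{v_2}$ and $u_{v_3}=u_{v_4}$. Otherwise the square is a crossing, since $F^c$ has only one infinite cluster. In each case the holonomy is $1$.

So the configuration equals $\delta k$ for some $k:\bbZ^d\to G$. This $k$ is constant on the clusters of $F^c$. After left multiplication by a constant it is $1$ on the infinite one, so $k\in K$. Since $\delta u=\delta k$ on $F$, (\ref{delta}) gives $uk^{-1}\in H$.
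\end{proof}

\begin{lem}\label{flat}
If $G$ is abelian or $F$ has no crossing, then $\rho_F$ is $\gamma_F$ times a projection.
\end{lem}

\begin{proof}
In both cases $HK$ is a group, in the second by Lemma \ref{HK}. Hence $T=P_{HK}$ is a subprojection of $J^*J$.
\end{proof}

We call $S'\subset S$ \emph{full} in $S$ if any two edges of $S'$ which lie in one cluster of $S$ lie in one cluster of $S'$. A finite subset of $S$ becomes full after adding finitely many paths. So $S$ is an increasing union of finite full subsets.

\begin{lem}\label{full}
If $S'$ is full in $S$, then every crossing of $S'$ is a crossing of $S$.
\end{lem}

\begin{proof}
By fullness, $v_1v_2$ and $v_3v_4$ lie in different clusters of $S$. Hence $v_2v_3$ and $v_4v_1$ belong to $S^c$. Their clusters in $S^c$ are contained in their clusters in $(S')^c$. So these are distinct, and one of them is finite.
\end{proof}

\begin{lem}\label{fill}
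If only finitely many clusters of $S$ have nonzero degree, there is a set $S'\supset S$ without crossings such that $S'\setminus S$ is finite.
\end{lem}

\begin{proof}
For each pair of clusters which meet a common crossing, choose one such crossing and an island that it meets. Let $S'$ be obtained by adding to $S$ all edges inside the finitely many chosen islands. Each of the pairs is then connected in $S'$. The chosen islands fall apart into single vertices of $(S')^c$, and the other clusters of $S^c$ do not change.

Each corner of a crossing of $S'$ is touched by $(S')^c$, so it lies in no chosen island. Such a crossing is therefore a crossing of $S$. But then its two clusters are connected in $S'$, a contradiction.
\end{proof}

\section{Tracial states}\label{trace}

In this section $G$ is still arbitrary. Let $s_S$ be the support of $\omega_0$ in $\caM_S$. We call $S$ \emph{tracial} if $\omega_0$ is a trace on $s_S\caM_Ss_S$. This trace is faithful. So $s_S$ is then a nonzero finite projection, and the factor $\caM_S$ is semifinite. The first lemma is an approximate form of the limiting argument in \cite{Og}.

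\begin{lem}\label{limit}
Let $S$ be the union of $S_1\subset S_2\subset\cdots$. Then $S$ is tracial in each of the following cases.
\begin{description}
\item[(a)] Every $S_n$ is tracial.
\item[(b)] Every $S_n$ is finite, and $\|\rho_{S_n}-t_ns_{S_n}\|_1\to0$ for some numbers $t_n$.
\end{description}
\end{lem}

\begin{proof}
The projections $s_n:=s_{S_n}$ decrease to a projection $q\ge s_S$. For local $X,Y\in\caB_S$ and large $n$, consider $\omega_0(Xs_nY)-\omega_0(Ys_nX)$. In case (a) it vanishes. In case (b) its modulus is at most $2\|X\|\|Y\|\|\rho_{S_n}-t_ns_n\|_1$. Hence $\omega_0(XqY)=\omega_0(YqX)$. By separate weak continuity this holds for all $X,Y\in\caM_S$. For $X,Y\in s_S\caM_Ss_S$ it reads $\omega_0(XY)=\omega_0(YX)$.
\end{proof}

\begin{lem}\label{finite}
Suppose that $G$ is abelian or that $S$ has no crossing. Then $S$ is tracial, and $\caM_S$ is finite if and only if $c(S)<\infty$.
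\end{lem}

\begin{proof}
Let $S_n$ be finite full sets increasing to $S$. By Lemmas \ref{flat} and \ref{full}, $\rho_{S_n}=|G|^{c(S_n)-|S_n|}s_{S_n}$. So $S$ is tracial by Lemma \ref{limit}.

Each island of $S_n$ is a union of islands of $S$. Each island of $S$ is an island of $S_n$ once $S_n$ contains all edges leaving it. Hence $c(S_n)\le c(S)$ and $c(S_n)\to c(S)$.

If $\caM_S$ is finite with tracial state $\tau$, then
\[
0<\tau(s_S)\le\tr(s_{S_n})=|G|^{-c(S_n)}
\]
for all $n$, so $c(S)<\infty$. Conversely, if $c(S)<\infty$, then $\omega_0\le|G|^{c(S)}\tr$ on $\caB_S$. The GNS representation of $\omega_0|_{\caB_S}$ is then contained in that of $\tr$, so it generates a finite von Neumann algebra. This algebra is isomorphic to $\caM_S$, because $\caM_S$ is a factor.
\end{proof}

The next lemma is needed only for Theorem \ref{periodic}. Call two clusters \emph{linked} if they meet a common crossing.

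\begin{lem}\label{linked}
Suppose that only finitely many clusters $\alpha_1,\ldots,\alpha_m$ of $S$ have nonzero degree, and that any two linked clusters meet infinitely many common crossings. Then $S$ is tracial.
\end{lem}

\begin{proof}
Fix $n\ge1$. Islands are finite. So for each linked pair $\alpha_i,\alpha_j$, $i<j$, we can select $n$ crossings with $v_2\in\alpha_i$ and $v_3\in\alpha_j$, whose edges $v_2v_3$ lie in $n$ distinct islands. Let $F$ be any finite full subset of $S$ containing all edges that leave the selected islands. The selected crossings and islands are then crossings and islands of $F$. Let $\alpha_i'$ be the cluster of $F$ containing the edges of $F$ in $\alpha_i$. By Lemma \ref{full}, each crossing of $F$ meets $\alpha_i'$ and $\alpha_j'$ for some linked pair.

Let $I_0$ be the group of those $u\in G^W$ which are constant on cells and satisfy $u_{v_2}=u_{v_3}$ and $u_{v_4}=u_{v_1}$ at every crossing of $F$. Let $H_Z$ consist of the elements of $H$ with values in the center $Z(G)$. The group $I:=I_0H_Z$ satisfies $K\subset I\subset HK$ by Lemma \ref{HK}. Hence $I=H_1K$, where $H_1:=H\cap I$. The group $H_1$ contains every $h\in H$ whose values on $\alpha_i'$ and $\alpha_j'$ agree modulo $Z(G)$ for all linked pairs. In particular, $[H:H_1]\le|G|^m$.

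We claim that
\begin{equation}\label{index}
|I\cap hIh^{-1}|\le2^{1-n}|I|,\qquad h\in H\setminus H_1 .
\end{equation}
For some linked pair, the values $a,b$ of $h$ on $\alpha_i',\alpha_j'$ satisfy $ab^{-1}\notin Z(G)$. For $u\in I$, let $g_1,\ldots,g_n$ be the values $u_{v_2}$ at the $n$ crossings selected for this pair. The element $z=u_{v_2}^{-1}u_{v_3}$ is central and is the same at all of them. The corresponding element for $h^{-1}uh$, at the $l$-th crossing, is
\[
z\,a^{-1}\bigl(g_l^{-1}ab^{-1}g_l\bigr)b .
\]
So $h^{-1}uh\in I$ forces $g_l^{-1}ab^{-1}g_l$ to be independent of $l$. The homomorphism $u\mapsto(g_l)_l$ maps $I$ onto $G^n$, since $K\subset I$. The conjugacy class of $ab^{-1}$ has at least two elements, and (\ref{index}) follows.

Put $r:=\Tr P_I$. For $h\in H\setminus H_1$, the Cauchy--Schwarz inequality gives
\[
\|P_IL_hP_I\|_1^2\le r\Tr(P_IP_{hIh^{-1}})=r^2\,\frac{|I\cap hIh^{-1}|}{|I|}\le r^22^{1-n}.
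\]
We have $JP_K=JP_{H_1}P_K=JP_I$ and $\gamma_F=[H:H_1]/r$. So $\rho_F$ has the same nonzero eigenvalues, with multiplicities, as
\[
\gamma_FP_IP_HP_I=\frac1r\sum_{hH_1\in H/H_1}P_IL_hP_I .
\]
The trivial coset contributes $P_I/r$. Therefore $\|\rho_F-s_F/r\|_1\le|G|^m2^{(1-n)/2}$. Letting $n\to\infty$ and $F$ increase to $S$, we conclude by Lemma \ref{limit} (b).
\end{proof}

\section{Modular eigenoperators at a crossing}\label{eigen}

In this section $G$ is non-abelian. We fix an irreducible unitary representation $\pi$ of dimension $d_\pi\ge2$, and put $\mu:=d_\pi^{-2}$.

We use the following standard facts. Here $\omega$ is a faithful normal state on a factor $\caM$, with modular group $\sigma$.
\begin{description}
\item[(M1)] If $\omega(aX)=\mu\,\omega(Xa)$ for all $X\in\caM$, then $\sigma_t(a)=\mu^{it}a$ \cite[Section 1]{Ta}.
\item[(M2)] If $\caM$ is semifinite, then $\sigma_t=\Ad u_t$ for a strongly continuous one-parameter unitary group $u_t\in\caM$ \cite[Section 1.3]{Co}.
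\item[(M3)] $\mathsf S(\caM)$ is the intersection of the spectra of the modular operators of $\omega|_{e\caM e}$, over the nonzero $\sigma$-invariant projections $e$. If it contains a point of $(0,1)$, then $\caM$ is of type $III_\lambda$ with $0<\lambda\le1$ \cite[Chapter III]{Co}.
\end{description}

Let $p$ be a crossing of $S$ with $D(p)<\infty$. Choose a cluster $\alpha$ and an island $\beta$ which meet $p$ and have degree at most $D(p)$. Label the corners so that $v_1,v_2\in\alpha$ and $v_2,v_3\in\beta$, and put $V_p:=\{v_1,v_2,v_3,v_4\}$.

Consider the sets $\alpha'\cap\beta'$, where $\alpha'$ is a cluster of $S$, $\beta'$ is an island of $S$, and $\alpha'=\alpha$ or $\beta'=\beta$. Let $\caC_p$ be the family of those which contain a corner of some crossing of $S$. Its members are finite and disjoint, and $|\caC_p|\le4D(p)$. Set
\[
U_p:=V_p\cup\bigcup_{C\in\caC_p}C,\qquad N_p:=\prod_{C\in\caC_p}G_{C\setminus V_p}.
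\]

Fix a unit vector $\xi$ in the space of $\pi$. For $x\in G^{V_p}$ write $\xi_i:=\pi(x_{v_i})\xi$, and define vectors in $l^2(G^{V_p})$ by
\begin{gather*}
\phi_0(x):=|G|^{-2},\qquad
\phi(x):=d_\pi|G|^{-2}\langle\xi_1,\xi_2\rangle\langle\xi_3,\xi_4\rangle,\\
\psi(x):=d_\pi|G|^{-2}\langle\xi_1,\xi_4\rangle\langle\xi_3,\xi_2\rangle .
\end{gather*}
Schur's lemma gives $|G|^{-1}\sum_g\pi(g)X\pi(g)^*=d_\pi^{-1}\Tr(X)1$ and $\sum_g\pi(g)=0$. Hence $\phi_0$ and $\phi$ are orthonormal, and
\begin{equation}\label{schur}
P_{G_{\{v_2,v_3\}}}\phi=d_\pi^{-1}\psi,\qquad P_{G_{\{v_1,v_2\}}}\psi=d_\pi^{-1}\phi .
\end{equation}
On $l^2(G^{V_p})\otimes l^2(G^{U_p\setminus V_p})$ we define
\[
w_p:=\ket\phi\bra{\phi_0}\otimes P_{N_p}.
\]
This is a partial isometry with $w_p^2=0$ and $w_p^*w_p=P_{\bar N_p}$, where $\bar N_p:=G^{V_p}\times N_p$.

We now transfer $w_p$ to the edges. It has a unique expansion $w_p=\sum_{g\in G^{U_p}}R_gf_g$, where the $f_g$ are multiplication operators. It commutes with $L_h$ whenever $h$ is constant on the intersection of $U_p$ with each cluster of $S$. By uniqueness, each $f_g$ is invariant under these translations. So $f_g(x)$ depends only on the products $x_v^{-1}x_{v'}$, for $v,v'\in U_p$ in a common cluster of $S$. These are holonomies of $\delta x$ along finitely many fixed paths in $S$. Thus $f_g(x)=\hat f_g(\delta x)$ for a local diagonal operator $\hat f_g\in\caB_S$. We put
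\[
\hat w_p:=\sum_{g\in G^{U_p}}\Bigl(\prod_{v\in U_p}A^{(g_v)}_{v,S}\Bigr)\hat f_g\in\caB_S .
\]

Call a finite full set $F\subset S$ \emph{large for $p$} if it contains these paths, all edges of $S$ touching $U_p$, and all edges leaving an island that contains a member of $\caC_p$. For such $F$, the set $\beta$ is an island of $F$, the square $p$ is a crossing of $F$, and the members of $\caC_p$ are cells of $F$. Viewed on $l^2(G^W)$, the operator $w_p$ commutes with $P_H$. By construction,
\begin{equation}\label{lift}
\hat w_pJ=Jw_p,\qquad\hat w_p^*J=Jw_p^* .
\end{equation}

\begin{lem}\label{kms}
We have $\omega_0(\hat w_pX)=\mu\,\omega_0(X\hat w_p)$ for all $X\in\caM_S$. Moreover, $\hat w_p$ commutes with $s_S$.
\end{lem}

\begin{proof}
Let $F$ be large for $p$. We shall prove
\begin{equation}\label{Tw}
Tw_p=\mu\,w_pT .
\end{equation}
Let $\alpha_F\subset\alpha$ be the cluster of $F$ containing $v_1$ and $v_2$. Let $C_\infty$ be its intersection, possibly empty, with the infinite cluster of $F^c$.

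Suppose that a cell $C\ne C_\infty$ in $\alpha_F\cup\beta$ contains a corner $v$ of a crossing of $F$. Then $v$ lies in an island of $F$, hence in an island of $S$. By Lemma \ref{full}, $v$ lies in a member of $\caC_p$, and so $C\in\caC_p$.

Let $N_0$ be the product of the groups $G_C$ over the cells $C\subset\alpha_F\cup\beta$ other than $C_\infty$ and the members of $\caC_p$. We have just seen that these cells meet no crossing of $F$. Thus they avoid $U_p$, and $N_0\subset HK$ by Lemma \ref{HK}. It follows that $P_{N_0}$ commutes with $w_p$, and that $P_HP_{N_0}P_K=P_HP_K$. Since $P_{N_0}$ also commutes with $P_H$, we get $P_{N_0}T=T=TP_{N_0}$. So it suffices to prove (\ref{Tw}) with $w':=w_pP_{N_0}P_H$ in place of $w_p$.

Write $l^2(G^W)=l^2(G^{V_p})\otimes l^2(G^{W\setminus V_p})$. Let $H',K'$ be the restrictions of $H,K$ to $W\setminus V_p$. Put
\[
T':=P_{H'}P_{K'}P_{H'},\qquad N_1:=\prod_{C\subset\alpha_F\cup\beta\text{ cell}}G_{C\setminus V_p}=N_pN_0G_{C_\infty\setminus V_p}.
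\]
The group $N_1$ is normalized by $H'$ and $K'$, and it contains $G_{\alpha_F\setminus V_p}$ and $G_{\beta\setminus V_p}$. As $G_{\alpha_F\setminus V_p}\subset H'$, the groups $N_pN_0H'$ and $N_1H'$ coincide. Therefore
\[
w'=\ket\phi\bra{\phi_0}\otimes P_{N_1}P_{H'} .
\]

Let $\eta\in l^2(G^{W\setminus V_p})$ be $N_1$-invariant. By (\ref{schur}),
\[
P_{G_\beta}(\phi\otimes\eta)=d_\pi^{-1}\psi\otimes\eta,\qquad
P_{G_{\alpha_F}}(\psi\otimes\eta)=d_\pi^{-1}\phi\otimes\eta .
\]
The vector $\phi$ is $H$-invariant and $\psi$ is $K$-invariant. Hence
\begin{gather*}
P_H(\phi\otimes\eta)=\phi\otimes P_{H'}\eta,\qquad
P_K(\phi\otimes\eta)=d_\pi^{-1}\psi\otimes P_{K'}\eta,\\
P_H(\psi\otimes\eta)=d_\pi^{-1}\phi\otimes P_{H'}\eta .
\end{gather*}
Both $P_{H'}$ and $P_{K'}$ preserve $N_1$-invariance, so $T(\phi\otimes\eta)=\mu\,\phi\otimes T'\eta$. On the other hand, $(\bra{\phi_0}\otimes1)T=\bra{\phi_0}\otimes T'$. Since $T'$ commutes with $P_{N_1}P_{H'}$, we obtain $Tw'=\mu w'T$. This proves (\ref{Tw}).

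By (\ref{rho}) and (\ref{lift}), we now have $\rho_F\hat w_p=\mu\hat w_p\rho_F$. This is the asserted identity for $X\in\caB_F$, and it extends to $\caM_S$ by weak continuity. Inserting $X=\hat w_p^*(1-s_S)$ and $X=(1-s_S)\hat w_p^*$ gives
\[
\omega_0(\hat w_p^*(1-s_S)\hat w_p)=\omega_0(\hat w_p(1-s_S)\hat w_p^*)=0 .
\]
Hence $(1-s_S)\hat w_ps_S=(1-s_S)\hat w_p^*s_S=0$.
\end{proof}

Put $a_p:=\hat w_ps_S\in s_S\caM_Ss_S$ and $Q_p:=a_p^*a_p$. We call two crossings $p,q$ with finite $D(p),D(q)$ \emph{separated} if no crossing of $S$ meets both $U_p$ and $U_q$.

\begin{lem}\label{moments}
Each $a_p$ is a partial isometry with $a_p^2=0$ and $\omega_0(Q_p)\ge|G|^{-4-4D(p)}$. If $p$ and $q$ are separated, then $a_p$ commutes with $a_q$ and $a_q^*$, and
\[
\omega_0(Q_pQ_q)\le|G|^8\,\omega_0(Q_p)\,\omega_0(Q_q).
\]
\end{lem}

\begin{proof}
If $p$ and $q$ are separated, then $U_p\cap U_q=\emptyset$. Indeed, a common vertex is either a corner of $p$ or $q$, or lies in a common member of $\caC_p$ and $\caC_q$. Such a member contains a corner of a crossing.

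Take $F$ large for the crossings involved. Since $s_S\le JJ^*$, (\ref{lift}) shows that every $*$-polynomial relation between $w_p$ and $w_q$ also holds between $a_p$ and $a_q$. This gives the algebraic assertions.

For a subgroup $N\subset G^W$ normalized by $H$, set
\[
\theta(N):=\gamma_F\Tr(TP_N)=\gamma_F\Tr(P_HP_NP_K)=\frac{|N\cap HK|}{|N|}.
\]
The last equality holds because $\Tr L_u=0$ for $u\ne1$, and $H\cap K=\{1\}$. As $T\ge0$, the function $\theta$ is non-increasing in $N$. We have
\[
\omega_0(Q_p)=\theta(\bar N_p)\ge|\bar N_p|^{-1}\ge|G|^{-4-4D(p)} .
\]

The subgroup $N_p^\circ:=\prod_{C\in\caC_p}G_C$ has index at most $|G|^4$ in $\bar N_p$. Hence $\theta(N_p^\circ)\le|G|^4\theta(\bar N_p)$. Let $p,q$ be separated, $u\in N_p^\circ$ and $u'\in N_q^\circ$. Both functions are constant on cells, and no crossing of $F$ meets both of their supports. By Lemma \ref{HK}, $uu'\in HK$ if and only if $u,u'\in HK$. Therefore
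\[
\omega_0(Q_pQ_q)=\theta(\bar N_p\bar N_q)\le\theta(N_p^\circ N_q^\circ)=\theta(N_p^\circ)\theta(N_q^\circ)\le|G|^8\omega_0(Q_p)\omega_0(Q_q).\qedhere
\]
\end{proof}

\begin{rem}\label{nonflat}
In particular, $\omega_0(a_pa_p^*)=\mu\,\omega_0(a_p^*a_p)\ne0$, so $S$ is not tracial. Together with Lemma \ref{flat}, this shows that for non-abelian $G$ and finite $F$, the matrix $\rho_F$ is a multiple of a projection if and only if $F$ has no crossing.
\end{rem}

\begin{lem}\label{three}
Let $p_1,p_2,\ldots$ be pairwise separated crossings of $S$ such that $\sum_n|G|^{-4D(p_n)}=\infty$. Then $\caM_S$ is of type $III$.
\end{lem}

\begin{proof}
We work in $s_S\caM_Ss_S$, where $\omega_0$ is faithful. Write $a_n:=a_{p_n}$, $Q_n:=Q_{p_n}$, and let $z_n$ be the projection $Q_n+a_na_n^*$. Suppose that the algebra is semifinite, and take $u_t$ from (M2). Fix $t$ with $\mu^{it}\ne1$, and put
\[
b_n:=1+(\mu^{it}-1)a_na_n^*,\qquad\zeta:=\frac{1+\mu^{1+it}}{1+\mu}.
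\]
Then $0<|\zeta|<1$, and the unitary $b_n$ satisfies $b_na_nb_n^*=\mu^{it}a_n$. By (M1), the unitary $Y:=u_tb_1^*\cdots b_m^*$ commutes with $a_n$ and $a_n^*$ for all $n\le m$.

If $X$ commutes with $a_n$, Lemma \ref{kms} gives $\omega_0(Xa_na_n^*)=\mu\,\omega_0(XQ_n)$. Hence $\omega_0(Xb_n)=\omega_0(X(1-z_n+\zeta z_n))$. We apply this to the factors of $u_t=Yb_1\cdots b_m$, one at a time. With $\mathcal N:=Q_1+\cdots+Q_m$, the Cauchy--Schwarz inequality then gives
\[
|\omega_0(u_t)|^2=\Bigl|\omega_0\Bigl(Y\prod_{n\le m}(1-z_n+\zeta z_n)\Bigr)\Bigr|^2\le\omega_0\bigl(|\zeta|^{2\mathcal N}\bigr).
\]

By Lemma \ref{moments}, $M:=\omega_0(\mathcal N)$ tends to infinity with $m$, and $\omega_0(\mathcal N^2)\le M+|G|^8M^2$. For $M\ge1$, the Paley--Zygmund inequality shows that $\mathcal N\ge M/2$ with probability at least $\varepsilon:=(4+4|G|^8)^{-1}$. Thus $|\omega_0(u_t)|^2\le1-\varepsilon+|\zeta|^M$. Letting $m\to\infty$, we get $|\omega_0(u_t)|^2\le1-\varepsilon$ for all small $t\ne0$. This contradicts the continuity of $u_t$ at $t=0$.
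\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{general} and \ref{periodic}}

\begin{proof}[Proof of Theorem \ref{general}]
Part (i) is Lemma \ref{typeone}.

(ii) By (\ref{stable}), adding finitely many edges to $S$ affects neither the finiteness nor the semifiniteness of $\caM_S$. Each added edge changes $c(S)$ by at most $2$. So by Lemma \ref{fill} we may assume that $G$ is abelian or that $S$ has no crossing. Now apply Lemma \ref{finite} and (i).

(iii) We consider only crossings $p,q$ with finite $D(p),D(q)$. For $D=1,2,\ldots$ in turn, add to a family $\caP$ a maximal set of crossings with $D(p)=D$ that keeps $\caP$ pairwise separated. Then each $q$ fails to be separated from some $p\in\caP$ with $D(p)\le D(q)$, possibly $p=q$.

Let $c_d:=2d(d-1)$ be the number of squares at a vertex, and let $D\ge D(p)$. Since $U_p\subset\alpha\cup\beta\cup\{v_4\}$, at most $2D+c_d$ crossings of $S$ meet $U_p$. A given vertex lies in $U_q$ for at most $2D+c_d$ crossings $q$ with $D(q)\le D$. Indeed, either it is a corner of $q$, or its cluster or its island has degree at most $D$ and meets $q$. So at most $4(2D+c_d)^2$ crossings $q$ with $D(q)=D$ fail to be separated from $p$. Hence
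\[
\sum_q|G|^{-5D(q)}\le\sum_{p\in\caP}\ \sum_{D\ge D(p)}4(2D+c_d)^2|G|^{-5D}\le C\sum_{p\in\caP}|G|^{-4D(p)},
\]
where $C:=\sum_D4(2D+c_d)^2|G|^{-D}<\infty$. The left side is infinite, so Lemma \ref{three} applies to $\caP$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If two opposite edges of a square belong to $\tilde\Lambda$, then its corners lie in $\Lambda$, and all four edges belong to $\tilde\Lambda$. So $\tilde\Lambda$ has no crossing. If it is infinite, it contains infinitely many squares, so $c(\tilde\Lambda)=\infty$. Apply Theorem \ref{general} (i) and (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{bounded}]
Every island has finite degree, so after increasing $D$ all islands have degree at most $D$. If infinitely many clusters have nonzero degree, then infinitely many crossings have $D(p)\le D$. For non-abelian $G$, Theorem \ref{general} (iii) then applies. In the other cases, (i) or (ii) applies.
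\end{proof}

\begin{proof}[Proof of Theorem \ref{periodic}]
Let $\Gamma$ be the given group of translations. Both $S$ and $S^c$ are infinite, and $c(S)$ is $0$ or $\infty$.

(i) A crossing $p$ which meets a finite cluster has $D(p)<\infty$. Let $\pi$ be irreducible with $d_\pi\ge2$. Let $y_n$ be the translates of $\hat w_p$ along a sequence in $\Gamma$ tending to infinity. They all satisfy the conclusions of Lemma \ref{kms}. Let $e\le s_S$ be a nonzero projection in $\caM_S$. For local $X\in\caB_S$ and large $n$,
\[
\omega_0(y_n^*ey_nX)=\omega_0(y_n^*eXy_n)=\mu^{-1}\omega_0(y_ny_n^*eX).
\]
By (\ref{weak}), this tends to $\omega_0(Q_p)\omega_0(eX)$. Approximating $e\Omega_0$ by such vectors $X\Omega_0$, we obtain
\[
\omega_0(y_n^*ey_ne)\to\omega_0(Q_p)\omega_0(e)>0 .
\]
So $ey_ne\ne0$ for large $n$. If $e$ is invariant under the modular group, then by (M1) this element gives an eigenvector, with eigenvalue $\mu$, of the modular operator of $\omega_0|_{e\caM_Se}$. By (M3), $\mu\in\mathsf S(s_S\caM_Ss_S)=\mathsf S(\caM_S)$, and (i) follows.

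(ii) If $G$ is abelian or $S$ has no crossing, apply Theorem \ref{general} (ii). It remains to treat the case where $S$ has crossings and all clusters of nonzero degree are infinite.

An infinite cluster contains two vertices congruent modulo $\Gamma$, so it is invariant under a nonzero vector of $\Gamma$. It then contains a two-sided infinite periodic path in that direction. Two such paths in non-parallel directions in the plane share a vertex. Hence the vectors belonging to different infinite clusters are parallel.

Enumerate the infinite clusters. Let $S_m$ consist of the edges of $S$ lying in a finite cluster or in one of the first $m$ infinite clusters. A single nonzero vector of $\Gamma$ preserves $S_m$ and each of its infinite clusters. The set $S_m$ is full in $S$, so its crossings meet only these infinite clusters, by Lemma \ref{full}. By translation, any two linked clusters of $S_m$ meet infinitely many common crossings. So $S_m$ is tracial by Lemma \ref{linked}, and $S$ is tracial by Lemma \ref{limit} (a). By Lemma \ref{typeone}, $\caM_S$ is of type $II$.

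Since $S$ has an island, $c(S)\ne0$, and $K\ne\{1\}$ for some finite $F\subset S$. By (\ref{rho}), $\rho_F$ has a nonzero off-diagonal entry. So $\omega_0(X)\ne\tr(X)$ for some $X\in\caB_F$. The $\Gamma$-translates of $X$ converge weakly to $\omega_0(X)1$ by (\ref{weak}). A normal tracial state on $\caM_S$ would take the value $\tr(X)$ on all of them, which is impossible. Hence $\caM_S$ is of type $II_\infty$.
\end{proof}

\section{Proof of Theorem \ref{comb}}

We use the following consequence of Connes' computation of the invariant $T$ \cite[Section 1.3]{Co}. The infinite tensor product of matrix algebras with respect to density matrices $\rho_j$ is semifinite if and only if
\begin{equation}\label{T}
\sum_j\bigl(1-|\Tr\rho_j^{1+it}|\bigr)<\infty\quad\text{for every }t\in\mathbb R .
\end{equation}
Non-faithful $\rho_j$ are covered by reducing to the support of the product state.

\begin{proof}[Proof of Theorem \ref{comb}]
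The sets $F_{n_j}+4j\mathbf e_2$ have disjoint vertex sets. The islands of a finite union of them are exactly the corresponding translates of $\Sigma_{n_j}$. By (\ref{rho}), $\omega_0|_{\caB_S}$ is therefore the product state with $\rho_j=\rho_{F_{n_j}}$. In view of Lemma \ref{typeone}, we have to show that (\ref{T}) is equivalent to $\sum_j\kappa^{-n_j}<\infty$.

The set $F=F_n$ is a disjoint union of $n$ stars, centered at the points of $\Sigma_n$. So $x\mapsto(x|_{\Sigma_n},\delta x)$ is a bijection from $G^W$ onto $G^{\Sigma_n}\times G^F$. Replacing $x_v$ by $g^{-1}x_v$ acts on $\ket{\delta x}$ as $A_{v,F}^{(x_v^{-1}gx_v)}$. Thus (\ref{rho}) becomes
\[
\Theta:=|G|^{|F|}\rho_F=\sum_{g\in G}\prod_{v\in\Sigma_n}C_v(g),\qquad
C_v(g):=\frac1{|G|}\sum_{h\in G}A_{v,F}^{(h^{-1}gh)} .
\]
In particular, $0\le\Theta\le|G|$. The operators $C_v(g)$ commute, and $\tr$ factorizes over $v$. The number $\tr(C_v(g_1)\cdots C_v(g_l))$ is the probability that independent uniform conjugates of $g_1,\ldots,g_l$ have product $1$.

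Let $z:=|Z(G)|$. The terms with central $g$ add up to $zP$ for a projection $P$. Write $\Theta=zP+X$. Then $X=X^*=PX$, and
\[
\tr X=0,\qquad\tr X^3\ge0,\qquad\nu_n:=\tr X^2=\sum_{\mathcal O}|\mathcal O|^{2-n},
\]
where $\mathcal O$ runs over the non-central conjugacy classes. Hence $\kappa^{2-n}\le\nu_n\le|G|\kappa^{2-n}$.

Let $\vartheta_n\in(0,|G|]$ be a random variable with $\bbE f(\vartheta_n)=\tr(\Theta f(\Theta))$. Then $|\Tr\rho_F^{1+it}|=|\bbE\,\vartheta_n^{it}|$. Using $(\log y)^2\le(y-1)^2/y$, we get
\[
1-|\bbE\,\vartheta_n^{it}|\le\frac{t^2}2\,\bbE\Bigl(\log\frac{\vartheta_n}z\Bigr)^2
\le\frac{t^2}{2z}\,\bbE\frac{(\vartheta_n-z)^2}{\vartheta_n}\le\frac{t^2\nu_n}{2z}.
\]
So $\sum_j\kappa^{-n_j}<\infty$ implies (\ref{T}).

For the converse, note that
\[
\bbE(\vartheta_n-z)=\tr(\Theta X)=\nu_n,\qquad
\bbE(\vartheta_n-z)^2=\tr(\Theta X^2)=z\nu_n+\tr X^3\ge\nu_n .
\]
Thus $\Var\vartheta_n\ge\nu_n-\nu_n^2$. Also $\Var\vartheta_n>0$ for every $n\ge2$ by Remark \ref{nonflat}, because any square containing the edge from $\mathbf e_1$ to $2\mathbf e_1$ is a crossing of $F_n$. Since $\nu_n\to0$, there is $c_1>0$ with $\Var\vartheta_n\ge c_1\kappa^{-n}$ for all $n\ge2$.

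Let $\vartheta_n'$ be an independent copy of $\vartheta_n$, and put $\ell_n:=\log(\vartheta_n/\vartheta_n')$. Then
\[
1-|\bbE\,\vartheta_n^{it}|^2=\bbE(1-\cos t\ell_n),\qquad|\vartheta_n-\vartheta_n'|\le|G|\min(1,|\ell_n|).
\]
If (\ref{T}) holds, then $\sum_j\bbE(1-\cos t\ell_{n_j})$ is bounded on some set $\mathcal T\subset[0,1]$ of positive measure. There is $c_2>0$ such that
\[
\int_{\mathcal T}(1-\cos t\ell)\,dt\ge c_2\min(1,\ell^2),\qquad\ell\in\mathbb R .
\]
This follows from Taylor's formula for small $|\ell|$, from the Riemann--Lebesgue lemma for large $|\ell|$, and from continuity and positivity in between. Integrating over $\mathcal T$ gives $\sum_j\bbE\min(1,\ell_{n_j}^2)<\infty$. Hence $\sum_j\Var\vartheta_{n_j}<\infty$, and so $\sum_j\kappa^{-n_j}<\infty$.
\end{proof}

\begin{thebibliography}{FHHW09}

\bibitem[AW68]{AW} H.~Araki and E.~J.~Woods. A classification of factors. \emph{Publ. RIMS} 4 (1968), 51--130.

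\bibitem[CHK+24]{CHK} C.~Y.~Chuah, B.~Hungar, K.~Kawagoe, D.~Penneys, M.~Tomba, D.~Wallick and S.~Wei. Boundary algebras of the Kitaev quantum double model. \emph{J. Math. Phys.} 65 (2024), 102201. arXiv:2309.13440.

\bibitem[Con73]{Co} A.~Connes. Une classification des facteurs de type III. \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) 6 (1973), 133--252.

\bibitem[FHHW09]{FHHW} S.~T.~Flammia, A.~Hamma, T.~L.~Hughes and X.-G.~Wen. Topological entanglement R\'enyi entropy and reduced density matrix structure. arXiv:0909.3305.

\bibitem[FN15]{FN} L.~Fiedler and P.~Naaijkens. Haag duality for Kitaev's quantum double model for abelian groups. \emph{Rev. Math. Phys.} 27 (2015), 1550021.

\bibitem[HIZ04]{HIZ} A.~Hamma, R.~Ionicioiu and P.~Zanardi. Bipartite entanglement and entropic boundary law in lattice spin systems. arXiv:quant-ph/0409073.

\bibitem[HS26]{HS} N.~Holfester and J.~Sorce. Algebraic locality and non-invertible Gauss laws. arXiv:2605.21591.

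\bibitem[JNPW25]{JNPW} C.~Jones, P.~Naaijkens, D.~Penneys and D.~Wallick, with an appendix by M.~Izumi. Local topological order and boundary algebras. \emph{Forum Math. Sigma} 13 (2025), e135. arXiv:2307.12552.

\bibitem[Kit03]{Ki} A.~Kitaev. Fault-tolerant quantum computation by anyons. \emph{Ann. Physics} 303 (2003), 2--30.

\bibitem[Moo26]{Mo} M.~Moosa. Type III von Neumann algebras are magical. arXiv:2608.12512.

\bibitem[Naa11]{Na} P.~Naaijkens. Localized endomorphisms in Kitaev's toric code on the plane. \emph{Rev. Math. Phys.} 23 (2011). arXiv:1012.3857.

\bibitem[Oga24]{Og} Y.~Ogata. Type of local von Neumann algebras in abelian quantum double model. \emph{Ann. Henri Poincar\'e} 25 (2024). arXiv:2212.09036.

\bibitem[SLB+26]{SL} L.~Shaposhnik, L.~Leone, L.~Bittel, D.~Saraidaris, A.~Jahn and J.~Eisert. Infinite magic and the emergence of the continuum. arXiv:2610.20790.

\bibitem[St{\o}72]{St} E.~St{\o}rmer. Spectra of states, and asymptotically abelian $C^*$-algebras. \emph{Commun. Math. Phys.} 28 (1972), 279--294.

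\bibitem[Tak73]{Ta} M.~Takesaki. The structure of a von Neumann algebra with a homogeneous periodic state. \emph{Acta Math.} 131 (1973), 79--121.

\bibitem[YG25]{YG} H.~Yagi and Z.~Gong. Entanglement spectrum resolved by loop symmetries. arXiv:2510.18350.

\end{thebibliography}

\end{document}
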